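\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\sgn}{sgn}

\title{The Euclidean bound fails for Voronoi diagrams\\ in $L_p$ metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The Voronoi diagram of $n$ points in general position in $\R^d$ has
  complexity $O(n^{\lceil d/2\rceil})$ in the Euclidean metric and in
  the $L_\infty$ metric. Whether this bound extends to the other $L_p$
  metrics has remained open. We show that it fails for every $d\ge4$
  and every $p\in(1,\infty)$ other than $2$: the diagram can have
  $\Omega(n^{d-1})$ vertices, all of which survive small perturbations
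  of the points. We also show that in every even dimension $d\ge4$, a
  norm with a smooth, positively curved unit sphere obeys the
  Euclidean bound only if it comes from an inner product.
\end{abstract}

\section{Voronoi diagrams and their complexity}

Let $N$ be a norm on $\R^d$, and let $P\subset\R^d$ be a set of $n$
points, called \emph{sites}. The \emph{Voronoi cell} of $q\in P$
consists of the points $x$ with $N(x-q)\le N(x-q')$ for every
$q'\in P$. These cells and their intersections form the \emph{Voronoi
diagram}. A set of sites whose cells have a common point is a
\emph{Delaunay simplex}. The common point is then the centre of a ball
that has these sites on its boundary and no site in its interior.

Degenerate point sets can have many Delaunay simplices for trivial
reasons, so we count only those that withstand perturbation. A point
$x$ is a \emph{regular vertex} of the diagram if it has exactly $d+1$
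nearest sites $q_0,\dots,q_d$, the norm is smooth near each $x-q_i$,
and the gradients $\nabla N(x-q_i)$ are affinely independent. We then
call $\{q_0,\dots,q_d\}$ a \emph{stable simplex}. By the implicit
function theorem it remains one when the sites are moved slightly. Let
$D_N(n)$ be the largest number of stable simplices that $n$ sites can
have. A lower bound on $D_N(n)$ is a lower bound on the number of
Voronoi vertices, and of Delaunay simplices, throughout an open set of
configurations. No general position assumption can avoid it.

For the Euclidean norm in fixed dimension $d$, the worst-case
complexity of the diagram is $\Theta(n^{\lceil d/2\rceil})$, and so is
$D_N(n)$ \cite{klee,seidel}. The next examples to consider are the
$L_p$ norms, $N(x)=(\sum_i|x_i|^p)^{1/p}$. In the plane they all give
diagrams of linear size \cite{lee}. Boissonnat, Sharir, Tagansky and
Yvinec \cite{bsty} proved that, for sites in general position, the
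Euclidean bound holds for $L_\infty$ in every dimension and for $L_1$
in dimension three. Icking and Ma \cite{im} obtained it for every
polyhedral distance function in dimension three.

Much less is known when $1<p<\infty$ and $p\ne2$. For even integers
$p$, L\^e \cite{le} bounded the number of spheres through $d+1$ points
in general position, independently of $p$. For rational $p$, Sharir's
theorem on lower envelopes \cite{sharir} bounds the complexity of the
diagram by $O(n^{d+\epsilon})$ for every $\epsilon>0$. To our
knowledge, no lower bound exceeding the Euclidean one has been given
for point sites for any of these values of $p$, in any dimension.
Larger lower bounds are known for other kinds of sites: Aronov
\cite{aronov} obtained $\Omega(n^{d-1})$ with sites of higher
dimension, and Glisse \cite{glisse} obtained
$\Omega(n^{\lceil 2d/3\rceil})$ with lines.

It is known that a single simplex can behave in a non-Euclidean way.
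Icking, Klein, L\^e and Ma \cite{iklm} found four points of $\R^3$
that lie on three $L_4$ spheres, and designed norms in which four
points lie on arbitrarily many spheres. Our starting point is an
example of Boissonnat, Dyer, Ghosh and Martynchuk \cite{bdgm}. They
observed that a mild perturbation of the Euclidean metric can give a
flat, nearly cocircular tetrahedron two circumcentres, stably and at
every scale. They concluded that dense samples of a Riemannian
manifold need not have Delaunay triangulations.

We use this splitting of a circumcentre to produce large numbers of
\emph{distinct} Delaunay simplices. For every $d\ge4$ and every
$p\in(1,\infty)\setminus\{2\}$ we prove that the $L_p$ norm has
$D_N(n)=\Omega(n^{d-1})$ (Theorem~\ref{thm:lp}). Thus the exponent
jumps from $\lceil d/2\rceil$ to at least $d-1$ as soon as $p$ leaves
the value $2$. The same construction determines the worst-case number
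of Delaunay simplices of each dimension $l\le d-2$, which is
$\Theta(n^{l+1})$. We then show that in even dimension $d\ge4$ the
Euclidean bound characterises ellipsoids among all smooth, positively
curved unit balls (Theorem~\ref{thm:smooth}).

\section{An informal picture}

This section explains the construction. The proofs do not depend on
it.

Fix three sites in $\R^3$. The spheres through them form a
one-parameter family, with parameter $y$ say, and a fourth site
\emph{forbids} those $y$ for which it lies inside the sphere. In
Euclidean space a generic site forbids a half-line. However many sites
we add, the empty spheres form a single interval.

In the example of \cite{bdgm}, the sphere passes through the fourth
site at two nearby values of $y$. For a suitable choice of the three
fixed sites, the forbidden set is the short interval between these two
values. Moving the fourth site slightly shifts this interval and
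changes its length. So $m$ nearby copies of that site can forbid $m$
disjoint intervals, and every endpoint is then a Voronoi vertex.

In higher dimensions the spheres through a few fixed sites form a
family with $k$ parameters. Suppose that for each of the $k$
coordinate directions we can find a site that forbids a thin slab
transverse to that direction. With $m$ copies of each such site, the
slabs cut the parameter space into a grid with $(2m)^k$ corners. We
gain two further factors of $m$ from the classical quadratic example
in $\R^3$, in which the sites lie on two skew lines. That is, we let
the spheres be tangent to two lines, which leaves $k=d-3$ parameters,
and at the end we replace each line by a very short row of sites. This
gives $m^{d-3}\cdot m^2$ simplices.

The difficulty is to find the slabs. To second order, the region that
a site forbids is described by a quadratic form in $k$ variables, and
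we need $k$ such forms that are close to $y_1^2,\dots,y_k^2$. These
are many conditions, and the norm is not ours to adjust. We meet them
by working close to the coordinate hyperplanes, where the curvature of
the $L_p$ sphere varies rapidly, and by giving each of $k$ coordinates
its own scale. After rescaling, a site displaced at the $j$th scale
responds essentially only to the $j$th coordinate.

\section{A lower bound for the $L_p$ metrics}

We first set up the construction for an arbitrary strictly convex norm
$N$. Fix $p>1$ and put $\varphi=N^p/p$, which is a strictly convex
function. Call $c\ne0$ a \emph{good point} if $\varphi$ is $C^\infty$
near $c$ and its Hessian $H(c)$ is positive definite. At a good point,
homogeneity gives
\begin{equation}
  \label{eq:euler}
  \nabla\varphi(c)\cdot c=p\,\varphi(c),\qquad
  H(c)\,c=(p-1)\nabla\varphi(c).
\end{equation}
To avoid minus signs, ``the site $c$'' will mean the site located at
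$-c$. A pair $(x,\rho)\in\R^d\times\R_{>0}$ represents the sphere with
centre $x$ and radius $(p\rho)^{1/p}$. The site $c$ lies inside, on or
outside this sphere according as $\varphi(c+x)-\rho$ is negative, zero
or positive.

\begin{definition}
  Let $r\ge1$ and $k=d+1-2r\ge1$. A \emph{guide} consists of distinct
  good points $c_1,\dots,c_r$ with a common value
  $\varphi(c_i)=\rho_0$, and vectors $v_1,\dots,v_r$ with
  $\nabla\varphi(c_i)\cdot v_i=0$, such that the $2r$ equations
  \begin{equation}
    \label{eq:guide}
    \varphi(c_i+x)-\rho=0,\qquad
    \nabla\varphi(c_i+x)\cdot v_i=0\qquad(1\le i\le r)
  \end{equation}
  have linearly independent differentials at $(x,\rho)=(0,\rho_0)$.
\end{definition}

The equations say that the sphere is tangent to $r$ given lines at
given points. Near $(0,\rho_0)$ their solutions form a smooth
$k$-manifold $\Gamma$. Given local coordinates
$y\mapsto(x(y),\rho(y))$ on $\Gamma$, with $y=0$ corresponding to
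$(0,\rho_0)$, we write
\[
  G(y,b)=\varphi(b+x(y))-\rho(y).
\]

\begin{proposition}
  \label{prop:grid}
  For all integers $k,m\ge1$ there is a number $\theta(k,m)>0$ with
  the following property. Suppose that we have a guide, local
  coordinates $y$ on $\Gamma$, and good points $b_1,\dots,b_k$,
  distinct from each other and from the $c_i$, such that
  \begin{equation}
    \label{eq:slab}
    G(y,b_j)=\lambda_j\bigl(y_j^2+E_j(y)\bigr)+O(|y|^3)
    \qquad(1\le j\le k),
  \end{equation}
  where $\lambda_j>0$ and $E_j$ is a quadratic form whose coefficients
  have absolute value at most $\theta(k,m)$. Then there is a set of
  $(r+k)m+r$ sites with at least $m^{r+k}$ stable simplices. For
  $0\le l<r+k$, these simplices have at least $m^{l+1}$ distinct faces
  of dimension $l$.
\end{proposition}

\begin{proof}
  We first show that the constant and linear terms of $G(\cdot,b)$ can
  be prescribed by moving $b$. Precisely, the map
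  \[
    \Psi(b)=\bigl(G(0,b),\nabla_yG(0,b)\bigr)\in\R\times\R^k,
  \]
  which vanishes at $b_j$, is a submersion there. Suppose that
  $(\mu,w)\in\R\times\R^k$ is orthogonal to the image of $D\Psi(b_j)$,
  and let $(\xi,\dot\rho)=(Dx(0)w,D\rho(0)w)$ be the tangent vector of
  $\Gamma$ given by $w$. Then $\mu\nabla\varphi(b_j)+H(b_j)\xi=0$, so
  \eqref{eq:euler} gives $\xi=-\mu b_j/(p-1)$. From \eqref{eq:guide}
  and from $\nabla_yG(0,b_j)=0$ we get
  \[
    \nabla\varphi(c_1)\cdot\xi=\dot\rho=\nabla\varphi(b_j)\cdot\xi.
  \]
  On the other hand $\varphi(b_j)=\varphi(c_1)=\rho_0$ and
  $b_j\ne c_1$, so strict convexity and \eqref{eq:euler} give
  \[
    \nabla\varphi(c_1)\cdot b_j<\nabla\varphi(c_1)\cdot c_1
    =p\rho_0=\nabla\varphi(b_j)\cdot b_j.
  \]
  Hence $\mu=0$. It follows that $\xi=0$ and $\dot\rho=0$, and so
  $w=0$, as required.

  \medskip\noindent\emph{The slabs.}
  For small $\delta>0$ and $s\in\{1,\dots,m\}$ we can therefore choose
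  $b_{j,s}=b_j+O(\delta)$ with
  \[
    G(0,b_{j,s})=\lambda_j\delta^2\bigl(s^2-\tfrac19\bigr),\qquad
    \nabla_yG(0,b_{j,s})=-2\lambda_j\delta s\,e_j,
  \]
  where $e_j$ is the $j$th coordinate vector. By Taylor's formula, as
  $\delta\to0$,
  \begin{equation}
    \label{eq:limit}
    \frac{G(\delta y,b_{j,s})}{\lambda_j\delta^2}
    \longrightarrow (y_j-s)^2-\tfrac19+E_j(y)
  \end{equation}
  in the $C^1$ norm on the box $[0,m+1]^k$.

  Consider the model functions $g_{j,s}(y)=(y_j-s)^2-\frac19$. For
  each $\mathbf s=(s_1,\dots,s_k)\in\{1,\dots,m\}^k$, the point with
  coordinates $y_j=s_j+\frac13$ is a common zero of
  $g_{1,s_1},\dots,g_{k,s_k}$ with nonsingular Jacobian. All the other
  $g_{j,s}$ are at least $\frac13$ there. A nonsingular zero and
  finitely many strict inequalities persist under $C^1$-small
  perturbations, and the permissible size of the perturbation depends
  only on $k$ and $m$. We choose $\theta(k,m)$ so that the $E_j$ take
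  up at most half of this allowance. Then we fix $\delta$ so small
  that the error in \eqref{eq:limit} takes up less than the other
  half, and that the points $b_{j,s}$ and $c_i$ are all distinct.

  For each $\mathbf s$ we now have a sphere
  $(x_{\mathbf s},\rho_{\mathbf s})\in\Gamma$ that satisfies
  \begin{equation}
    \label{eq:contacts}
    \varphi(b_{j,s_j}+x)-\rho=0\qquad(1\le j\le k)
  \end{equation}
  and has all the other sites $b_{j,s}$ strictly outside. For $\delta$
  small, it is a nonsingular solution of the $d+1$ smooth equations
  \eqref{eq:guide} and \eqref{eq:contacts}.

  \medskip\noindent\emph{The rows.}
  For $\eta>0$, replace each $c_i$ by the $m+1$ sites
  $c_{i,t}=c_i+\eta t v_i$, where $t=0,\dots,m$. Together with the
  $b_{j,s}$ these are our $(r+k)m+r$ sites. Fix $\mathbf s$ and
  $\mathbf t=(t_1,\dots,t_r)\in\{1,\dots,m\}^r$. A sphere near
  $(x_{\mathbf s},\rho_{\mathbf s})$ passes through both $c_{i,t_i-1}$
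  and $c_{i,t_i}$ if and only if
  \begin{equation}
    \label{eq:rows}
    \varphi(c_i+\eta t_iv_i+x)-\rho=0,\qquad
    \int_{t_i-1}^{t_i}\nabla\varphi(c_i+\eta u v_i+x)\cdot v_i\,du=0.
  \end{equation}
  These equations depend smoothly on $\eta$, and at $\eta=0$ they
  reduce to \eqref{eq:guide}. By the implicit function theorem, the
  system \eqref{eq:contacts}, \eqref{eq:rows} has a nonsingular
  solution that tends to $(x_{\mathbf s},\rho_{\mathbf s})$ as
  $\eta\to0$.

  For small $\eta$ the remaining sites $b_{j,s}$ are still strictly
  outside this sphere. So are the remaining sites $c_{i,t}$, because
  the strictly convex function
  $u\mapsto\varphi(c_i+\eta uv_i+x)-\rho$ vanishes at $t_i-1$ and
  $t_i$, and is therefore positive at every other integer. The centre
  thus has exactly $2r+k=d+1$ nearest sites. For $\eta>0$ our system
  is obtained from the $d+1$ equations $\varphi(c+x)-\rho=0$ of these
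  sites by an invertible linear transformation. Its nonsingularity
  therefore says that their gradients are affinely independent, and
  the centre is a regular vertex.

  One value of $\eta$ serves all of the finitely many pairs
  $(\mathbf s,\mathbf t)$, and different pairs give different
  simplices. Finally, if we pick one site with index in
  $\{1,\dots,m\}$ from each of $l+1$ fixed clusters among the $r+k$,
  we obtain a face of one of these simplices. This gives $m^{l+1}$
  faces of dimension $l$.
\end{proof}

The tolerance $\theta(k,m)$ does not depend on the guide, on the
$\lambda_j$, or on the size of the cubic terms in \eqref{eq:slab}. We
may therefore let the guide degenerate as $m$ grows.

\begin{theorem}
  \label{thm:lp}
  Let $d\ge4$, let $1<p<\infty$ with $p\ne2$, and let $N$ be the $L_p$
  norm on $\R^d$. Then for all $n\ge d+1$,
  \[
    D_N(n)\ \ge\ \Bigl\lfloor\frac{n-2}{d-1}\Bigr\rfloor^{d-1}.
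  \]
  Moreover, for $0\le l\le d-2$ there is a nonempty open set of
  $n$-point configurations with $\Theta(n^{l+1})$ Delaunay simplices
  of dimension $l$, which is the largest possible order.
\end{theorem}

\begin{proof}
  We verify the hypothesis of Proposition~\ref{prop:grid} with $r=2$,
  $k=d-3$ and $m=\lfloor(n-2)/(d-1)\rfloor$. This produces $(d-1)m+2$
  sites, and any further sites can be placed far away. The upper bound
  in the last assertion is the trivial one, $\binom n{l+1}$.

  We have $\varphi(x)=\sum_i\psi(x_i)$ with $\psi(u)=|u|^p/p$. The
  derivative $\psi'$ is odd and strictly increasing, with inverse
  $\chi(a)=\sgn(a)|a|^{1/(p-1)}$. For $a\ne0$,
  \[
    \psi''(\chi(a))=(p-1)|a|^\alpha,\qquad\text{where }
    \alpha=\frac{p-2}{p-1}.
  \]
  Note that $\alpha<1$ and $\alpha\neq0$. Every point with no zero
  coordinate is good.

  \medskip\noindent\emph{The configuration.}
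  Write points of $\R^d$ as $x=(z_1,z_2,u_0,u_1,\dots,u_k)$. Let
  $0<\omega\le\frac14$ be a parameter, and put
  \[
    a_i=\omega^i\quad(0\le i\le k),\qquad
    t_j=\tfrac12\sgn(\alpha)\,a_j\quad(1\le j\le k).
  \]
  Fix $\rho_0>(k+1)\psi(\chi(2))$. For $|t|\le1$ define
  \[
    c^{\pm}(t)=\bigl(\zeta(t),\ \pm\zeta(t),\
    \chi(a_0+t),\ \dots,\ \chi(a_k+t)\bigr),
  \]
  where $\zeta(t)>0$ is determined by $\varphi(c^\pm(t))=\rho_0$. We
  take
  \begin{gather*}
    c_1=c^+(0),\qquad c_2=c^-(1),\qquad b_j=c^+(t_j),\\
    v_1=(1,-1,0,\dots,0),\qquad v_2=(1,1,0,\dots,0).
  \end{gather*}
  The $k+2$ points are distinct. They are good, because no ratio
  $a_i/a_j$ equals $\frac12$.

  The two tangency equations in \eqref{eq:guide} read
  \[
    \psi'(\zeta(0)+z_1)=\psi'(\zeta(0)+z_2),\qquad
    \psi'(\zeta(1)+z_1)=\psi'(\zeta(1)-z_2).
  \]
  Together they are equivalent to $z_1=z_2=0$, and their differentials
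  at $x=0$ are nonzero multiples of $dz_1-dz_2$ and $dz_1+dz_2$.
  Modulo $dz_1$ and $dz_2$, the other two equations have differentials
  \[
    \sum_{i=0}^ka_i\,du_i-d\rho\qquad\text{and}\qquad
    \sum_{i=0}^k(a_i+1)\,du_i-d\rho.
  \]
  So we have a guide, $u=(u_1,\dots,u_k)$ is a system of local
  coordinates on $\Gamma$, and on $\Gamma$
  \begin{equation}
    \label{eq:gamma}
    z_1=z_2=0,\qquad u_0=-(u_1+\dots+u_k)+O(|u|^2).
  \end{equation}

  \medskip\noindent\emph{The quadratic forms.}
  Both $\varphi(c_1+x)$ and $\varphi(c_2+x)$ equal $\rho$ on $\Gamma$.
  Hence $G(\cdot,b_j)$ is the restriction to $\Gamma$ of
  \[
    \varphi(b_j+x)-(1-t_j)\,\varphi(c_1+x)-t_j\,\varphi(c_2+x).
  \]
  This function vanishes at $x=0$. Its derivative there with respect
  to $u_i$ is
  \[
    (a_i+t_j)-(1-t_j)a_i-t_j(a_i+1)=0\qquad(0\le i\le k).
  \]
  Its Hessian in $u_0,\dots,u_k$ is diagonal, with entries
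  $(p-1)\beta_{ji}$, where
  \begin{equation}
    \label{eq:beta}
    \beta_{ji}=\bigl(|a_i+t_j|^\alpha-a_i^\alpha\bigr)
    +t_j\bigl(a_i^\alpha-(a_i+1)^\alpha\bigr).
  \end{equation}
  By \eqref{eq:gamma}, in the coordinates $u$ we obtain
  \begin{equation}
    \label{eq:form}
    G(u,b_j)=\frac{p-1}2\Bigl(\beta_{j0}(u_1+\dots+u_k)^2
    +\sum_{i=1}^k\beta_{ji}u_i^2\Bigr)+O(|u|^3).
  \end{equation}

  We now estimate the $\beta_{ji}$. From here on, implied constants
  depend only on $p$ and $d$. Put
  \[
    (\gamma,w_i)=
    \begin{cases}
      (1-\alpha,\ 1)&\text{if }\alpha>0,\\
      (1,\ a_i^\alpha)&\text{if }\alpha<0.
    \end{cases}
  \]
  In both cases $\gamma>0$, $w_i\ge1$ and
  $a_i^\alpha=w_ia_i^{1-\gamma}$. The second term of \eqref{eq:beta}
  is $O(a_jw_i)$. For the first term there are three cases.
  \begin{itemize}
  \item If $i=j$, it equals $\kappa a_j^\alpha=\kappa w_ja_j^{1-\gamma}$,
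    where $\kappa=(1+\frac12\sgn\alpha)^\alpha-1$. This constant is
    positive for either sign of $\alpha$.
  \item If $i<j$, then $|t_j|\le a_i/2$. By the mean value theorem the
    term is $O(a_ja_i^{\alpha-1})=O(a_jw_ia_i^{-\gamma})$.
  \item If $i>j$, then $a_j/4\le|a_i+t_j|\le a_j$. The term is
    $O(a_j^\alpha)$ when $\alpha>0$ and $O(a_i^\alpha)$ when
    $\alpha<0$. In both cases it is $O(a_jw_ia_j^{-\gamma})$.
  \end{itemize}
  Therefore
  \begin{equation}
    \label{eq:estimates}
    \beta_{jj}=w_ja_j^{1-\gamma}\bigl(\kappa+O(a_j^\gamma)\bigr),
    \qquad
    \beta_{ji}=O\Bigl(\frac{a_jw_i}{\max(a_i,a_j)^\gamma}\Bigr)
    \quad(i\ne j).
  \end{equation}
  In particular $\beta_{j0}=O(a_j)$.

  \medskip\noindent\emph{Rescaling.}
  Introduce coordinates $y$ on $\Gamma$ by
  $u_i=a_i^{\gamma/4}w_i^{-1/2}\,y_i$ for $1\le i\le k$, and divide
  the bracket in \eqref{eq:form} by $\kappa a_j^{1-\gamma/2}$. By
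  \eqref{eq:estimates}, the term $\beta_{jj}u_j^2$ becomes
  $(1+O(\omega^\gamma))y_j^2$. For $i\ne j$, the term
  $\beta_{ji}u_i^2$ becomes $y_i^2$ times
  \[
    O\Bigl(\frac{(a_ia_j)^{\gamma/2}}{\max(a_i,a_j)^\gamma}\Bigr)
    =O\bigl(\omega^{\gamma|i-j|/2}\bigr).
  \]
  Since the scaling factors $a_i^{\gamma/4}w_i^{-1/2}$ are at most
  $1$, the term containing $\beta_{j0}$ becomes a quadratic form with
  coefficients $O(a_j^{\gamma/2})$.

  Thus \eqref{eq:slab} holds with
  $\lambda_j=\frac12(p-1)\kappa a_j^{1-\gamma/2}>0$, and every
  coefficient of $E_j$ is $O(\omega^{\gamma/2})$. For small enough
  $\omega$ these coefficients are at most $\theta(k,m)$ in absolute
  value, and Proposition~\ref{prop:grid} applies.
\end{proof}

\section{A characterisation of Euclidean norms}

Call a norm $N$ \emph{smoothly curved} if it is $C^\infty$ away from
the origin and the Hessian of $N^2$ is positive definite there.
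Equivalently, its unit sphere is smooth and has positive curvature. In
even dimension a single family of slabs already breaks the Euclidean
bound, and we show that such a family always exists unless the unit
ball is an ellipsoid.

\begin{theorem}
  \label{thm:smooth}
  Let $d\ge4$ be even, and let $N$ be a smoothly curved norm on $\R^d$
  that does not come from an inner product. Then
  $D_N(n)=\Omega(n^{d/2+1})$. Consequently, a smoothly curved norm on
  $\R^d$ satisfies $D_N(n)=O(n^{d/2})$ if and only if it comes from an
  inner product.
\end{theorem}

For the proof we take $\varphi=N^2/2$. The map $\nabla\varphi$ is a
diffeomorphism from the unit sphere of $N$ onto the unit sphere
$\Sigma$ of the dual norm, which is also smooth and positively curved.
We write $c(\nu)$ for the inverse map. The vector $c(\nu)$ is an outer
normal to $\Sigma$ at $\nu$. A \emph{section} is a set
$S=\Sigma\cap\Lambda$, where $\Lambda=\{\nu:\nu\cdot\tau=\lambda\}$ is
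a hyperplane that meets the interior of the dual ball. On $S$ we
consider the function
\[
  h(\nu)=\tau^{\mathsf T}H(c(\nu))\,\tau.
\]
We call a function on $S$ \emph{affine} if it is the restriction of an
affine function on $\Lambda$.

We use the classical theorem of Maschke, Pick and Berwald
\cite[Ch.~II, \S4]{ns}: a connected, smooth, positively curved
hypersurface in $\R^d$, $d\ge3$, whose Fubini--Pick cubic form
vanishes identically is contained in a quadric. If in affine
coordinates the hypersurface is the graph of
\begin{equation}
  \label{eq:graph}
  F(u)=\tfrac12|u|^2+C(u)+O(|u|^4),\qquad u\in\R^{d-1},
\end{equation}
with $C$ a homogeneous cubic, then the Fubini--Pick form at the origin
is a multiple of the trace-free part of $C$. In particular it vanishes
there if $C$ is divisible by $|u|^2$.

\begin{lemma}
  \label{lem:quadric}
  If $h$ is affine on every section, then $N$ comes from an inner
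  product.
\end{lemma}

\begin{proof}
  On the unit sphere we have $\nabla\varphi=\nabla N$ and
  $H=\nabla N\,\nabla N^{\mathsf T}+\nabla^2N$. So on a section,
  $h(\nu)=\lambda^2+\tau^{\mathsf T}\nabla^2N(c(\nu))\tau$.

  Fix $\nu_0\in\Sigma$. The hypothesis is invariant under linear
  changes of coordinates, acting dually on $\nu$. We may thus assume
  that $\nu_0=c(\nu_0)=e_d$, and that near $\nu_0$ the hypersurface
  $\Sigma$ consists of the points $\nu=(u,1-F(u))$, with $F$ as in
  \eqref{eq:graph}. The vector $\tilde c=(\nabla F(u),1)$ is an outer
  normal at $\nu$. Hence
  \[
    \nabla N(\tilde c)=(u,1-F(u)),\qquad
    M:=N(\tilde c)=\tilde c\cdot\nu=1+O(|u|^2),\qquad
    c(\nu)=\tilde c/M.
  \]
  Differentiating the first identity shows that the upper left
  $(d-1)\times(d-1)$ block of $\nabla^2N(\tilde c)$ is
  $(\nabla^2F)^{-1}$. The matrix $\nabla^2N(\tilde c)$ annihilates
  $\tilde c$, and $\nabla^2N$ is homogeneous of degree $-1$. Since
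  $e_d=\tilde c-(\nabla F,0)$, we find
  \begin{align*}
    e_d^{\mathsf T}\nabla^2N(c(\nu))\,e_d
    &=M\,\nabla F^{\mathsf T}(\nabla^2F)^{-1}\nabla F\\
    &=|u|^2+2u\cdot\nabla C-u^{\mathsf T}(\nabla^2C)u+O(|u|^4)\\
    &=2F(u)-2C(u)+O(|u|^4).
  \end{align*}
  The last step uses $u\cdot\nabla C=3C$ and
  $u^{\mathsf T}(\nabla^2C)u=6C$.

  Take $\tau=e_d$ and $\lambda=1-t^2/2$, with $t>0$ small. This
  section is given by $F(u)=t^2/2$, and its points are
  $u=t\sigma+O(t^2)$ with $|\sigma|=1$. By hypothesis there is an
  affine function $A_t$ such that $A_t(u/t)=C(u/t)+O(t)$ on the
  section. Evaluating at $d$ affinely independent values of $\sigma$
  shows that $A_t$ converges as $t\to0$. So $C$ agrees with an affine
  function on the sphere $|\sigma|=1$. As $C$ is odd, this function is
  linear, and so $C$ is divisible by $|u|^2$.

  This holds at every $\nu_0$, so $\Sigma$ is an ellipsoid. It is
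  symmetric about the origin, and the lemma follows.
\end{proof}

Now let $d=2r$, so that $\dim\Lambda=2r-1$ and $\dim S=2r-2\ge2$. Let
$\ell_1,\dots,\ell_r$ be lines tangent to $S$ at points
$\nu_1,\dots,\nu_r$, and suppose that their affine hull is $\Lambda$.
Then the $\nu_i$ are distinct, and there is a unique affine function
$A$ on $\Lambda$ that, for each $i$, has the same value as $h$ at
$\nu_i$ and the same derivative there in the direction of $\ell_i$. We
call $A$ the \emph{interpolant} of these lines.

\begin{lemma}
  \label{lem:interp}
  If $h$ is not affine on the section $S$, then there are $r$ tangent
  lines with affine hull $\Lambda$ whose interpolant satisfies
  $A(\nu)<h(\nu)$ for some $\nu\in S$.
\end{lemma}

\begin{proof}
  Let $\Pi\subset\Lambda$ be a nonempty affine subspace of codimension
  at least two. Let $U(\Pi)$ be the set of $\nu\in S$ at which there
  is a tangent line $\ell$ with $\dim\aff(\Pi\cup\ell)=\dim\Pi+2$. A
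  point $\nu$ lies outside $U(\Pi)$ exactly when $\nu\in\Pi$ or the
  tangent hyperplane of $S$ at $\nu$ equals $\aff(\Pi\cup\{\nu\})$.
  Recall that $S$ bounds a smooth, strictly convex body in $\Lambda$.
  The second alternative requires $\Pi$ to have codimension two, and
  then holds at no more than two points. The set $S\cap\Pi$ is empty,
  a point, or a closed submanifold of $S$ of codimension at least two.
  Hence $U(\Pi)$ is open, dense and connected.

  Starting from any tangent line and applying this repeatedly, we find
  tangent lines $\ell_1,\dots,\ell_{r-1}$ whose affine hull $\Pi$ has
  dimension $2r-3$. Let $\nu_1$ be the point of tangency of $\ell_1$.
  Let $L\ne0$ be an affine function on $\Lambda$ that vanishes on the
  tangent hyperplane at $\nu_1$, so that $\nu_1$ is its only zero on
  $S$. Let $A_0$ be an affine function that has the same value and the
  same differential on $S$ as $h$ at $\nu_1$.

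  Suppose that the conclusion fails. For any $\nu\in U(\Pi)$, complete
  our lines by a tangent line at $\nu$ so that the affine hull becomes
  $\Lambda$. The interpolant $A$ then satisfies $A\ge h$ on $S$, with
  equality at $\nu_1$ and at $\nu$. So both points are critical points
  of $h-A$ on $S$. The condition at $\nu_1$ implies that $A=A_0+tL$
  for some number $t$. The condition at $\nu$ then implies that
  $(h-A_0)/L=t+(h-A)/L$ has zero differential at $\nu$.

  Since $\nu$ was arbitrary, $(h-A_0)/L$ is constant on the connected
  set $U(\Pi)$. By density $h$ is affine on $S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
  By Lemma~\ref{lem:quadric} there is a section $S$ on which $h$ is
  not affine. Take the tangent lines given by Lemma~\ref{lem:interp},
  with points of tangency $\nu_i$, direction vectors $w_i$ and
  interpolant $A$. Put $c_i=c(\nu_i)$ and $v_i=H(c_i)^{-1}w_i$. By
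  \eqref{eq:euler} we have
  $\nabla\varphi(c_i)\cdot v_i=c_i\cdot w_i=0$. The equations
  \eqref{eq:guide} have differentials $\nu_i\cdot dx-d\rho$ and
  $w_i\cdot dx$. These are independent because the $r$ lines have an
  affine hull of dimension $2r-1$, and they all vanish on the vector
  $(\tau,\lambda)$. So we have a guide with $k=1$, and we can
  parametrise the curve $\Gamma$ so that $x'(0)=\tau$ and
  $\rho'(0)=\lambda$.

  For $\nu\in S$ we have $G(0,c(\nu))=0$ and
  $\partial_yG(0,c(\nu))=\nu\cdot\tau-\lambda=0$. For every $c\ne0$,
  \[
    \partial_y^2G(0,c)=\tau^{\mathsf T}H(c)\tau
    -\tilde A(\nabla\varphi(c)),\qquad\text{where }
    \tilde A(\nu)=\rho''(0)-\nu\cdot x''(0).
  \]
  By \eqref{eq:guide}, the function $G(y,\cdot)$ and its derivative
  along $v_i$ vanish at $c_i$ for every $y$. The same is therefore
  true of $\partial_y^2G(0,\cdot)$. The differential of
  $\nabla\varphi$ at $c_i$ takes $v_i$ to $w_i$, so $h-\tilde A$ and
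  its derivative along $w_i$ vanish at $\nu_i$. Hence $\tilde A=A$ on
  $\Lambda$.

  Choose $\nu\in S$ with $h(\nu)>A(\nu)$, and put $b_1=c(\nu)$. This
  point differs from all the $c_i$, and
  \[
    G(y,b_1)=\tfrac12\bigl(h(\nu)-A(\nu)\bigr)y^2+O(|y|^3).
  \]
  So \eqref{eq:slab} holds with $E_1=0$. For every $m$,
  Proposition~\ref{prop:grid} gives $m^{r+1}$ stable simplices on
  $(r+1)m+r$ sites. The last assertion of the theorem now follows from
  the Euclidean upper bound \cite{klee,seidel}.
\end{proof}

\section{Discussion}

For $d\ge4$ and $1<p<\infty$, the bound $O(n^{\lceil d/2\rceil})$
holds for $L_p$ Voronoi diagrams exactly when $p=2$. For every other
such $p$, an algorithm that lists the vertices of the diagram needs
$\Omega(n^{d-1})$ time in the worst case. By averaging, a single cell
can have $\Omega(n^{d-2})$ vertices.

The proof of Theorem~\ref{thm:lp} works near points where the
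curvature of the $L_p$ sphere vanishes or is infinite. However, the
exponent $d-1$ also occurs for smoothly curved norms that are
arbitrarily close to the Euclidean one. In the spirit of \cite{bdgm},
it suffices to perturb the norm so that the slabs are built in. Let
$k=d-3\ge1$ and write $x=(z,y)\in\R^3\times\R^k$. Choose pairwise
non-parallel unit vectors $c_1=e_1$, $c_2=e_2$, $b_1,\dots,b_k$ in
$\R^3$. Let $L_j(z)$ be a product of $k+1$ linear forms that vanishes
at each of these vectors except $b_j$, where it is nonzero. With
$p=2k+4$, set
\[
  N(x)^p=|x|^p+\epsilon\sum_{j=1}^ky_j^2L_j(z)^2.
\]
For small $\epsilon>0$ this defines a smoothly curved norm. The
vectors $v_1=e_3$ and $v_2=e_1$ complete a guide, since the
differentials of \eqref{eq:guide} are $dz_1-d\rho$, $dz_3$,
$dz_2-d\rho$ and $dz_1$. The manifold $\Gamma$ is given by $z=0$ and
$p\rho=(1+|y|^2)^{p/2}$, and $G(y,b_j)=\epsilon L_j(b_j)^2y_j^2/p$
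exactly. Proposition~\ref{prop:grid} gives $D_N(n)=\Omega(n^{d-1})$.

We have determined the worst-case number of $L_p$ Delaunay simplices
of each dimension up to $d-2$, but we prove no new upper bound on the
number of Voronoi vertices. For rational $p$, a factor
$n^{1+\epsilon}$ separates Theorem~\ref{thm:lp} from the bound of
\cite{sharir}. We have not treated $p=1$, and in dimension three the
construction gives only the familiar quadratic lower bound. Finally,
in odd dimension our method needs two families of slabs to exceed the
Euclidean bound, and we do not know whether every non-Euclidean
smoothly curved norm in odd dimension $d\ge5$ admits them.

\begin{thebibliography}{BDGM18}

\bibitem[Aro02]{aronov}
B.~Aronov.
A lower bound on Voronoi diagram complexity.
\emph{Information Processing Letters}, 83:183--185, 2002.

\bibitem[BDGM18]{bdgm}
J.-D. Boissonnat, R.~Dyer, A.~Ghosh, and N.~Martynchuk.
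An obstruction to Delaunay triangulations in Riemannian manifolds.
\emph{Discrete \& Computational Geometry}, 59:226--237, 2018.
arXiv:1612.02905.

\bibitem[BSTY98]{bsty}
J.-D. Boissonnat, M.~Sharir, B.~Tagansky, and M.~Yvinec.
Voronoi diagrams in higher dimensions under certain polyhedral
distance functions.
\emph{Discrete \& Computational Geometry}, 19:485--519, 1998.

\bibitem[Gli21]{glisse}
M.~Glisse.
Lower bound on the Voronoi diagram of lines in $\R^d$.
arXiv:2103.17251, 2021.

\bibitem[IKLM95]{iklm}
C.~Icking, R.~Klein, N.-M. L\^e, and L.~Ma.
Convex distance functions in 3-space are different.
\emph{Fundamenta Informaticae}, 22:331--352, 1995.

\bibitem[IM01]{im}
C.~Icking and L.~Ma.
A tight bound for the complexity of Voronoi diagrams under polyhedral
convex distance functions in 3D.
In \emph{Proc. 33rd ACM Symposium on Theory of Computing}, pages
316--321, 2001.

\bibitem[Kle80]{klee}
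V.~Klee.
On the complexity of $d$-dimensional Voronoi diagrams.
\emph{Archiv der Mathematik}, 34:75--80, 1980.

\bibitem[L\^e96]{le}
N.-M. L\^e.
On Voronoi diagrams in the $L_p$-metric in $\R^D$.
\emph{Discrete \& Computational Geometry}, 16:177--196, 1996.

\bibitem[Lee80]{lee}
D.~T. Lee.
Two-dimensional Voronoi diagrams in the $L_p$-metric.
\emph{Journal of the ACM}, 27:604--618, 1980.

\bibitem[NS94]{ns}
K.~Nomizu and T.~Sasaki.
\emph{Affine Differential Geometry}.
Cambridge University Press, 1994.

\bibitem[Sei91]{seidel}
R.~Seidel.
Exact upper bounds for the number of faces in $d$-dimensional Voronoi
diagrams.
In \emph{Applied Geometry and Discrete Mathematics: The Victor Klee
Festschrift}, pages 517--529. American Mathematical Society, 1991.

\bibitem[Sha94]{sharir}
M.~Sharir.
Almost tight upper bounds for lower envelopes in higher dimensions.
\emph{Discrete \& Computational Geometry}, 12:327--345, 1994.

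\end{thebibliography}

\end{document}
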